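# An ideal quantum glass transition in one dimension: exact critical point and absence of local conserved operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiulaz and Müller proposed that a translationally invariant quantum system can freeze in disorder of its own making, melt at a critical hopping, and lack local conserved operators even while frozen. We prove all three statements for a constrained chain with three states per site and finite-range couplings, at infinite temperature and in the thermodynamic limit. The critical hopping is found exactly. Below it, particle transport is bounded and almost every initial configuration stays inhomogeneous forever. At the critical point the glass order parameter vanishes continuously, and in the liquid beyond it all connected correlations of local observables decay. The only conserved quasi-local operators, in either phase, are the multiples of the identity. Classical kinetics with the same moves is always ergodic, so the glass is due to quantum interference.

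## 1. Introduction

Interference can confine a particle in a random potential for all times [1], and strong quenched disorder is expected to do the same at finite density [2]. For spin chains this has been proved under an assumption on level statistics [3,4], and unconditionally for special distributions of weak links [4]. The localized phase is then described by local conserved operators.

Schiulaz and Müller [5] suggested that a random initial configuration can take the place of quenched disorder. Their *ideal quantum glass* has three features:

1. At small hopping, typical initial inhomogeneities never relax, although there is no classical obstruction to relaxation.
2. Ergodicity is restored at a finite critical hopping.
3. The glass lacks the local conserved operators of disordered systems, because rare ordered configurations remain delocalized.

Their evidence was perturbation theory and the diagonalization of chains of up to eight sites.

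Later work has cast doubt on this scenario for generic Hamiltonians. Transport can be proved to vanish to all orders of perturbation theory in certain models [6], but mobile resonant spots are expected to restore it [7], and numerics indicate eventual relaxation [8]. If the long-time limit is taken before the thermodynamic limit, a nondegenerate spectrum already excludes localization [9].

Permanent memory is known in two kinds of special models. In the first, the disorder is stored in local conserved variables [10]. Such models violate the third feature, and they cannot become ergodic at any coupling. In the second, constraints fragment the Hilbert space [11,12]. There the memory is kinematic: it holds for all amplitudes of the allowed moves, and also for classical stochastic dynamics. To our knowledge, no short-range model has been shown to have all three features.

In this article we give such a model and determine its phase diagram exactly. We also strengthen the third feature: there is not even one nontrivial conserved quasi-local operator, however slowly its tails are allowed to decay. The model is a variant of the inhibited hopping chain of Ref. [5]. It is not generic, and we make no claim about the original Hamiltonian of that paper (see Sec. 4.2).

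We use three known ideas. Hard rods can be mapped to point particles on a shorter lattice [13]. The correlations of a conserved pattern are governed by the motion of a tracer [14]. Correlated one-dimensional disorder can be transparent at an isolated energy, as in the random dimer model [15,16]. What is new is a Hamiltonian in which they combine into a transition of the whole many-body system, together with the proof of both phases.

## 2. Ingredients of a provable glass transition

Following Ref. [5], we consider translationally invariant Hamiltonians
$$H=H_0+\lambda T,\tag{1}$$
where $H_0$ permits no transport. The thermodynamic limit is always taken before the long-time limit.

Let $\mu$ be the infinite-temperature distribution of configurations $\eta$, and let $\langle A\rangle=\int\langle\eta|A|\eta\rangle\,d\mu(\eta)$. By a *local observable* we mean a local operator that conserves the particle numbers. Completing these in the scalar product $(B,A)=\langle B^\dagger A\rangle$ gives a Hilbert space $\mathcal H$, with norm $\|\cdot\|_2$. Time evolution $A\mapsto A(t)$, which exists by the Lieb–Robinson bound, and translations $A\mapsto A_x$ act on $\mathcal H$ as commuting unitaries.

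By von Neumann's ergodic theorem, $\tau^{-1}\int_0^\tau A(t)\,dt$ converges in $\mathcal H$. Its limit $\overline A$ is the orthogonal projection of $A$ on the time-independent vectors. Since $\int|\langle\eta|A|\eta\rangle|^2d\mu\le\|A\|_2^2$, the time average of $\langle\eta|A(t)|\eta\rangle$ converges in mean square to a function $\overline A(\eta)$.

Let $n^b_x$ be the density of the slow species, $\rho_b$ its mean, and $\delta n_x=n_x^b-\rho_b$. The order parameter is
$$q=\|\overline{\delta n_0}\|_2^2=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\langle\delta n_0\,\delta n_0(t)\rangle\,dt.\tag{2}$$
A glass has $q>0$. Of a liquid we ask for more than $q=0$, namely *mixing*:
$$\lim_{t\to\infty}\langle B^\dagger A(t)\rangle=\langle B^\dagger\rangle\langle A\rangle\quad\text{for all local observables }A,B.\tag{3}$$
Mixing implies $\overline A(\eta)=\langle A\rangle$ for almost every $\eta$, which is ergodicity in the sense of Ref. [5].

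Finally, an operator is *quasi-local* if it is a limit of local operators in operator norm. This includes exponentially localized integrals of motion, but not extensive sums such as $H$.

The mechanism we use is the following. Fast particles move through a random pattern, and each one that passes displaces the pattern by one site. If the pattern localizes all fast particles, they in turn pin the pattern. If it is transparent at even one energy, its displacement grows without bound. Everything attached to it is then carried away, including the fast particles that remain localized.

## 3. An ideal quantum glass transition in 1d

### 3.1 Inhibited hopping with recoiling barriers

Each site is empty ($\circ$), holds a barrier ($b$), or holds a fast particle ($a$). Two fast particles may not be neighbors, as in a Rydberg blockade. All operators act on these allowed configurations. With $\Pi_x=1-n^a_x$, we take
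$$
\begin{aligned}
H_0&=-J\sum_x\Pi_{x-1}\big(|a\,\circ\rangle\langle\circ\,a|+\text{h.c.}\big)_{x,x+1}\Pi_{x+2}+U\sum_xn^a_x\,(n^b_{x-1}+n^b_{x+1}),\\
T&=-\sum_x\Pi_{x-1}\big(|a\,b\rangle\langle b\,a|+\text{h.c.}\big)_{x,x+1}\Pi_{x+2}.
\end{aligned}\tag{4}
$$
Under $H_0$ the barriers are static and confine the fast particles, as in Ref. [5]. The term $T$ lets a fast particle tunnel through a barrier, which recoils by one site.

Call $\circ$ and $b$ *letters*. A configuration consists of a sequence of letters $\sigma_k$, the *pattern*, with $n_k\in\{0,1\}$ fast particles in the *slot* between letters $k$ and $k+1$.

Choose all these variables independently, with $\mathbb P(\sigma_k=b)=\rho$ and $\mathbb P(n_k=1)=\nu$. The weight of a configuration then depends only on its particle numbers. Seen from a uniformly chosen site of a very long chain, this is the infinite-temperature state $\mu$, with densities $\rho_a=\nu/(1+\nu)$ and $\rho_b=\rho/(1+\nu)$. It is ergodic under translations because the sequence $(\sigma_k,n_k)$ is.

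**Theorem.** *Let $0<|U|<J$, $\lambda>0$ and $0<\rho,\nu<1$.*

*(a) If $|\lambda-J|>|U|$, the time-integrated current $Q(t)$ of either species across a bond obeys $\sup_t\langle Q(t)^2\rangle<\infty$. Moreover $q>0$, and for almost every initial configuration*
$$\lim_{L\to\infty}\frac1L\sum_{x=1}^L\Big[\overline{n^b_x}(\eta)-\rho_b\Big]^2\ \ge\ \frac{q^2}{\rho_b(1-\rho_b)}>0.\tag{5}$$

*(b) If $|\lambda-J|\le|U|$, the dynamics is mixing.*

*(c) The order parameter tends to zero as $\lambda\to J\pm|U|$.*

*(d) For every $\lambda>0$, a quasi-local operator with $A(t)=A$ for all $t$ is a multiple of the identity.*

The glass therefore melts at
$$\lambda_c=J-|U|,$$
at all densities. It reappears for $\lambda>J+|U|$, where the empty sites take over the role of barriers.

The rest of this section proves the theorem. We write $\mathbb E$ for the average over patterns, and $C,c$ for positive constants that may change from line to line.

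### 3.2 Dynamics in the frame of the pattern

Take a finite chain of $N$ letters, each followed by its slot. Choose the boundary terms so that the first letter sits at site 1 and is inert. Let $\langle\cdot\rangle_N$ be the average over $\sigma$ and $n$, which is a stationary state. At fixed $t$, the Lieb–Robinson bound approximates $A_x(t)$ by a local operator, uniformly in $N$. Hence
$$\langle B^\dagger A(t)\rangle=\lim_{N\to\infty}\frac1{(1+\nu)N}\Big\langle\sum_xB_x^\dagger A_x(t)\Big\rangle_N,\tag{6}$$
where $x$ runs over the translates that fit in the chain.

Every move in (4) carries a fast particle across one letter into an empty slot. The pattern is conserved, and the occupations $n_k$ hop between neighboring slots. A Jordan–Wigner transformation in the index $k$ gives, for each pattern,
$$H=d\Gamma(h_\sigma),\qquad h_\sigma=\sum_k\begin{pmatrix}U_k&-J_k\\-J_k&U_k\end{pmatrix}_{k-1,\,k}.\tag{7}$$
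Here $(J_k,U_k)=(J,0)$ if $\sigma_k=\circ$ and $(\lambda,U)$ if $\sigma_k=b$, and the sum runs over $2\le k\le N$. We write $d\Gamma(Y)=\sum Y_{jk}c_j^\dagger c_k$, and $\Gamma(Y)$ for the many-fermion operator induced by a one-particle unitary $Y$. At $\lambda=0$, $h_\sigma$ splits into the intervals between barriers.

The lattice position of letter $k$ is a dynamical variable:
$$X_k=k+\sum_{j<k}n_j=k+d\Gamma(P_k),\tag{8}$$
where $P_k$ projects on the slots $j<k$. With $W_\sigma=e^{-ith_\sigma}$ and $P_k(t)=W_\sigma^\dagger P_kW_\sigma$, define
$$D_k(t)=\|P_k(t)-P_k\|_{\rm HS}^2=2\sum_{j<k\le l}|\langle j|W_\sigma|l\rangle|^2,\tag{9}$$
using the Hilbert–Schmidt norm. Since $P_k(t)-P_k$ is traceless, Wick's theorem gives
$$\big\langle(X_k(t)-X_k)^2\big\rangle_N=\nu(1-\nu)\,\mathbb E\,D_k(t).\tag{10}$$

The operator $P_k(t)-P_k$ is the time integral of the evolved commutator $i[h_\sigma,P_k]$, which acts on two slots. So at fixed $t$, $D_k(t)$ is uniformly bounded, and it tends to its infinite-chain value as both ends recede from $k$. We write $D(t)$ for $D_0(t)$ in the infinite chain. The two phases correspond to bounded and to divergent $D(t)$.

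### 3.3 Localization and transparency of the pattern

#### 3.3.1 Localization for $|\lambda-J|>|U|$

We show that in this regime
$$\mathbb E\,\sup_t|\langle j|W_\sigma|k\rangle|\le Ce^{-c|j-k|},\qquad\text{and hence}\qquad\mathbb E\,\sup_tD(t)<\infty.\tag{11}$$
The strategy is the standard one for Bernoulli disorder [17]. We give the details because no exceptional energy can be tolerated.

Exchanging the two letters maps $(J,\lambda,U)$ to $(\lambda,J,-U)$ and shifts $h_\sigma$ by a constant. We may therefore assume $\lambda<J-|U|$. Each block in (7) then has norm at most $J$, and each slot belongs to two blocks. The spectrum lies in $I=[-2J,2J]$.

**Transfer matrices.** For a solution of $h_\sigma\psi=E\psi$, put $\alpha_k=U_k-E/2$ and $\Psi_k=(\psi_k,\ \alpha_k\psi_k-J_k\psi_{k-1})$. Then $\Psi_k=M_k\Psi_{k-1}$, with
$$M_k=\frac1{J_k}\begin{pmatrix}\alpha_k&1\\d_k&\alpha_k\end{pmatrix},\qquad d_k=\alpha_k^2-J_k^2.\tag{12}$$
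These matrices are independent, have determinant 1, and take two values $M_\circ$ and $M_b$. Their eigenvectors are $(1,\pm\sqrt{d_k})$, and they commute only if $d_\circ=d_b$. The difference $d_b-d_\circ$ is affine in $E$, and at $E=\pm2J$ it equals $(J\mp U)^2-\lambda^2>0$. So for all $E\in I$ the two matrices neither commute nor share an eigenvector.

We use Furstenberg's theorem in the following form [18]. If the group generated by $M_\circ,M_b$ is unbounded and leaves no finite set of lines invariant, then $\ell^{-1}\mathbb E\log|M_\ell\cdots M_1v|$ tends to a positive limit, uniformly in unit vectors $v$.

Bounded subgroups of $SL(2,\mathbb R)$ are abelian, so our group is unbounded. An invariant set of three or more lines would make the group finite, and a single invariant line would be a common eigenvector.

Suppose a pair of lines is invariant. Since $d_\circ\le0$, the matrix $M_\circ$ cannot fix both. It must swap them, so it is traceless and $E=0$. Then $\operatorname{tr}M_b=2U/\lambda\ne0$, so $M_b$ fixes both lines, and their slopes are $\pm\sqrt{U^2-\lambda^2}$. But $M_\circ$ sends the slope $y$ to $-J^2/y$. A swap thus requires $U^2-\lambda^2=J^2$, which contradicts $|U|<J$. Furstenberg's theorem applies at every $E\in I$.

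Near each energy we can therefore find $\ell_0$ with $\mathbb E\log|M_{\ell_0}\cdots M_1v|\ge1$ for all unit $v$. The logarithm is bounded, so expanding in a small $s>0$ gives $\mathbb E|M_{\ell_0}\cdots M_1v|^{-s}\le1-s/2$. Iteration, compactness of $I$ and Jensen's inequality give one $s>0$ such that
$$\mathbb E\,|M_\ell\cdots M_1v|^{-s}\le Ce^{-c\ell}\qquad(E\in I,\ |v|=1).\tag{13}$$
The same holds for transposed products, since $M_k^T$ is $M_k$ with the two coordinates exchanged.

**One window.** Let $M_-=M_j\cdots M_{j-\ell+1}$ and $M_+=M_{j+\ell}\cdots M_{j+1}$, and define
$$R_{j,\ell}(E)=\frac{\|M_-\|_{\rm HS}^2+\|M_+\|_{\rm HS}^2}{\|M_+M_-\|_{\rm HS}^2}.\tag{14}$$
Choose unit vectors $u,v$ with $\det(M_+M_-u,v)=\|M_+M_-\|$. Expanding $\Psi_j$ in the basis $M_-u,\ M_+^{-1}v$ by Cramer's rule gives
$$\|M_+M_-\|\,|\Psi_j|\le\|M_-\|\,|\Psi_{j+\ell}|+\|M_+\|\,|\Psi_{j-\ell}|.$$
Thus
$$|\Psi_j|\le C\sqrt{R_{j,\ell}(E)}\,\big(|\Psi_{j-\ell}|+|\Psi_{j+\ell}|\big).\tag{15}$$

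We also have $\|M_+M_-\|\ge\|M_-\|\,|M_+v'|$ for a unit vector $v'$ that depends only on $M_-$. Transposition gives the analogous bound with the two factors exchanged. By (13), $\mathbb E\,R_{j,\ell}^{s/2}\le Ce^{-c\ell}$. Markov's inequality then yields $\gamma>0$ with
$$\mathbb P\big(R_{j,\ell}(E)>e^{-\gamma\ell}\big)\le Ce^{-\gamma\ell}\qquad(E\in I).\tag{16}$$

**Two windows.** The function $R_{j,\ell}$ is a ratio of polynomials in $E$ of degree at most $8\ell$, and its denominator is at least 2. Hence $|\partial_ER_{j,\ell}|\le C_1^\ell$ on $I$ for some $C_1>1$. Fix $\beta\in(0,1)$ with $C_1^\beta e^{-\gamma/2}\le e^{-\gamma\beta}$. For large $k-j$, set $\ell=\lfloor(k-j)/2\rfloor$ and $\ell'=\lfloor\beta\ell\rfloor$. Then $R_{j,\ell}$ and $R_{k,\ell'}$ are independent.

The set $\mathcal B=\{E\in I:R_{j,\ell}(E)>e^{-\gamma\ell}\}$ consists of at most $C\ell$ intervals. By (16), its total length is at most $e^{-\gamma\ell/2}$, except with probability $Ce^{-\gamma\ell/2}$. Pick one energy in each interval. By independence and (16), $R_{k,\ell'}\le e^{-\gamma\ell'}$ at all these energies, except with probability $C\ell e^{-\gamma\ell'}$. The derivative bound then gives $R_{k,\ell'}\le2e^{-\gamma\ell'}$ on all of $\mathcal B$.

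So, outside an event of probability $Ce^{-c(k-j)}$,
$$\min\big(R_{j,\ell}(E),\,R_{k,\ell'}(E)\big)\le2e^{-\gamma\ell'}\quad\text{for every }E\in I.$$

Restrict $h_\sigma$ to a large box. For each normalized eigenfunction, apply (15) at whichever of $j,k$ has the smaller ratio. Completeness gives $\sum_\psi|\Psi_i|^2\le C$ for every $i$. Cauchy–Schwarz then yields $\sum_\psi|\psi_j\psi_k|\le Ce^{-\gamma\ell'/2}$. On the exceptional event this sum is at most 1. The sum bounds the propagator in the box at all times, and Fatou's lemma removes the box. This proves (11).

#### 3.3.2 Transparency for $|\lambda-J|\le|U|$

We show that in this regime
$$D(t)\to\infty\quad\text{almost surely as }t\to\infty.\tag{17}$$

At the energy $E_*=(J^2+U^2-\lambda^2)/U$ one has $d_\circ=d_b=-w^2$, with $w^2=J^2-E_*^2/4$. The inequality $w^2\ge0$ is equivalent to $|\lambda-J|\le|U|$. Take $w\ge0$, evaluate $\alpha_k$ at $E_*$, and write $\alpha_k+iw=J_ke^{i\kappa_k}$.

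Define phases by $\theta_0=0$ and $\theta_k-\theta_{k-1}=\kappa_k$. The substitution $\psi_k=e^{i\theta_k}f_k$ leaves $P_0$ unchanged and turns $h_\sigma-E_*$ into the operator
$$(\mathsf Lf)_k=F_k-F_{k+1},\qquad F_k=(\alpha_k+iw)f_k-(\alpha_k-iw)f_{k-1}.\tag{18}$$

On long scales $\mathsf L$ becomes an operator $\mathcal L$ with constant coefficients and dynamical exponent $z$:

- For $w>0$, $\mathcal L=-2iw\,\partial_y$ and $z=1$.
- For $w=0$, $\mathcal L=-\bar\alpha\,\partial_y^2$ and $z=2$, where $1/\bar\alpha=\mathbb E(1/\alpha_k)$.

In the second case $|\alpha_\circ|=J$, $|\alpha_b|=\lambda$ and $|\alpha_b-\alpha_\circ|=|\lambda-J|$. The two values thus have the same sign, and $\bar\alpha$ is finite and nonzero.

The precise statement is the following. Almost surely, for each $G\in C_c^\infty(\mathbb R)$ there are sequences $f$, depending on a scale $n$ and supported in $|k|\le Cn$, such that
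$$\sup_k|f_k-G(k/n)|\to0,\qquad\sup_k\big|n^z(\mathsf Lf)_k-(\mathcal LG)(k/n)\big|\to0\qquad(n\to\infty).\tag{19}$$

**Construction for $w>0$.** With $G_k=G(k/n)$, set
$$f_k=G_k-e^{-2i\theta_k}\sum_{j\le k}e^{2i\theta_{j-1}}(G_j-G_{j-1}).$$
Substitution in (18) gives $F_k=2iwG_k$ exactly, and hence the second limit in (19).

Since $0<\kappa_k<\pi$, the number $\zeta=\mathbb E\,e^{2i\kappa_k}$ differs from 1. For $j>0$, the variables $e^{2i\theta_j}-\zeta e^{2i\theta_{j-1}}$ are bounded martingale differences. Their law of large numbers gives $\sum_{j=1}^ke^{2i\theta_j}=o(k)$ almost surely. The same argument applies to negative $j$. Summation by parts now gives the first limit in (19).

To make the support finite, multiply $f_k$ by $\chi(k/n)$, where $\chi\in C_c^\infty$ equals 1 near the support of $G$. Where $\chi$ varies we have $f=o(1)$, so $n\mathsf Lf$ changes by $o(1)$.

**Construction for $w=0$.** Fix a nonzero test function $\varphi\ge0$ and set
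$$f_k=\frac1n\sum_{j\le k}\frac{\bar\alpha}{\alpha_j}\,(G'-\epsilon_n\varphi)(j/n),$$
with $\epsilon_n$ chosen so that the sum over all $j$ vanishes. The law of large numbers gives $\epsilon_n\to0$ and the first limit in (19). The second follows from $F_k=(\bar\alpha/n)(G'-\epsilon_n\varphi)(k/n)$.

**Conclusion.** Define $\pi_n:L^2(\mathbb R)\to\ell^2(\mathbb Z)$ by $(\pi_nG)_k=\sqrt n\int_{k/n}^{(k+1)/n}G$. These maps are contractions with $\|\pi_nG\|\to\|G\|$. They satisfy $P_0\pi_n=\pi_n\mathcal P$, where $\mathcal P$ projects on $y<0$.

By (19), each $G$ in the core $C_c^\infty$ of $\mathcal L$ has approximants $g_n=n^{-1/2}f$ with $\|g_n-\pi_nG\|\to0$ and $\|n^z\mathsf Lg_n-\pi_n\mathcal LG\|\to0$. Under this hypothesis the Trotter–Kato theorem [19] states that
$$\|e^{\pm in^z\mathsf L}\pi_nG-\pi_ne^{\pm i\mathcal L}G\|\to0\quad\text{for all }G\in L^2(\mathbb R).$$

Put $n=t^{1/z}$. For orthonormal $G_1,\dots,G_m$ we have $D(t)\ge\sum_i\|(P_0(t)-P_0)\pi_nG_i\|^2$. Letting $t\to\infty$ and then exhausting a basis gives
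$$\liminf_{t\to\infty}D(t)\ge\|e^{i\mathcal L}\mathcal Pe^{-i\mathcal L}-\mathcal P\|_{\rm HS}^2.$$
The right side is infinite. For $w>0$ the operator is, up to sign, the projection on an interval of length $2w$. For $w=0$ the kernel of $e^{-i\mathcal L}$ has constant modulus, so $\mathcal Pe^{-i\mathcal L}(1-\mathcal P)$ is not Hilbert–Schmidt. This proves (17).

#### 3.3.3 Periodic patterns

For a periodic pattern, $D(t)\to\infty$ at every $\lambda>0$.

Indeed, $h_\sigma$ is then a periodic Jacobi matrix. Its spectrum is absolutely continuous, so $W_\sigma\to0$ weakly. Suppose $D(t_i)$ stays bounded along some $t_i\to\infty$, and let $Z$ be a weak limit point of $P_0(t_i)$. Then $Z-P_0$ is Hilbert–Schmidt, so $Z_{kk}$ tends to 1 as $k\to-\infty$ and to 0 as $k\to+\infty$. But translation by one period changes $P_0$ by an operator of finite rank, whose time evolution tends weakly to zero. Hence $Z_{kk}$ is periodic in $k$, a contradiction.

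### 3.4 Broken translational symmetry in the glass

We deduce part (a) from (11). In the finite chain, draw $\eta$ from the equilibrium state, and then draw $\eta'$ with probability $|\langle\eta'|e^{-iHt}|\eta\rangle|^2$. For a real diagonal operator $O$, the quantity $\langle(O(t)-O)^2\rangle_N$ is the mean of $[O(\eta')-O(\eta)]^2$.

Let $\Delta_k=X_k(\eta')-X_k(\eta)$, and let $K_x$ be the number of letters that lie on different sides of the bond $x$ in $\eta$ and $\eta'$. The number of particles of either species to the left of that bond changes by at most $K_x$.

Letters keep their order and occupy distinct sites. So these $K_x$ letters all cross in the same direction, and each moves by at least $K_x$ sites. Since letter $k$ crosses $|\Delta_k|$ bonds,
$$\sum_xK_x^2\le\sum_x\ \sum_{k\text{ crossing }x}|\Delta_k|=\sum_k\Delta_k^2.$$
We average, use (10), and apply (6) to the local current. With (11), this gives a finite constant $K$ such that
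$$\langle Q(t)^2\rangle\le\frac{\nu(1-\nu)}{1+\nu}\,\mathbb E\,D(t)\le K\quad\text{for all }t.\tag{20}$$

Now let $O=\sum_{x=1}^\ell\delta n_x$. Given the positions of the fast particles, the letters are independent. Therefore $\|O\|_2^2\ge\chi_0\ell$, with $\chi_0=\rho(1-\rho)/(1+\nu)$.

The change $O(t)-O$ is a difference of two integrated currents, so $\|O-\overline O\|_2^2\le4K$. Since $\overline O$ is an orthogonal projection of $O$, and a sum of $\ell$ vectors of norm $\sqrt q$,
$$\ell^2q\ \ge\ \|\overline O\|_2^2=\|O\|_2^2-\|O-\overline O\|_2^2\ \ge\ \chi_0\ell-4K.$$
Taking $\ell>4K/\chi_0$ proves $q>0$.

Finally, $q=\int\delta n_0(\eta)\,\overline{\delta n_0}(\eta)\,d\mu$. By Cauchy–Schwarz, the mean square of $\overline{\delta n_0}(\eta)$ is at least $q^2/[\rho_b(1-\rho_b)]$. Birkhoff's theorem for translations turns this into (5).

### 3.5 Melting of the glass

We prove a statement slightly more general than part (b), since we need it again below. Let the pattern have any stationary ergodic law, and keep the $n_k$ independent with mean $\nu$. The resulting state is still stationary and ergodic under translations, and (6) still holds.

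**Proposition.** *If $D(t)\to\infty$ almost surely, this state is mixing.*

**Reduction to words.** Enlarge the support of a local observable by one or two sites on each side, until it ends on a letter. The observable becomes a finite sum of operators $A=|\omega'\rangle\langle\omega|$. Here $\omega$ and $\omega'$ are allowed words with equal particle numbers, which begin with the same letter and end with the same letter.

Let $\tilde A=A-\langle A\rangle$. It suffices to prove $(\tilde A,\tilde A(t))\to0$. Indeed, this gives $(B,\tilde A(t))\to0$ for $B$ in the closed span of the $\tilde A(s)$, and the product vanishes for $B$ orthogonal to that span.

**Long wavelengths.** Let $S$ be the translation on $\mathcal H$, with spectral parameter $e^{ip}$. Take a smooth even function $0\le g(p)\le1$ that vanishes for $|p|\le\delta$ and equals 1 for $2\delta\le|p|\le\pi$. Since $g(S)$ annihilates constants,
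$$(\tilde A,\tilde A(t))=(\tilde A,[1-g(S)]\tilde A(t))+(A,g(S)A(t)).\tag{21}$$
Time evolution commutes with $S$, so the first term is at most $(\tilde A,[1-g(S)]\tilde A)$ in modulus.

The spectral measure of $\tilde A$ for $S$ has no atom at $p=0$. For $\omega=\omega'$ this is spatial ergodicity. For $\omega\ne\omega'$ the translates of $A$ are orthogonal, because they change different sets of sites. The first term in (21) therefore tends to zero with $\delta$, uniformly in $t$.

**Other wavelengths.** In the finite chain, let $\hat A_p=\sum_xe^{ipx}A_x$. The Fourier coefficients of $g$ are summable, so (6) gives
$$(A,g(S)A(t))=\lim_{N\to\infty}\frac1{(1+\nu)N}\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,g(p)\,\langle\hat A_p^\dagger\hat A_p(t)\rangle_N.\tag{22}$$

Label each translate by the index $k$ of its first letter instead of that letter's position. If the words have $m+1$ letters, then
$$\hat A_p=\sum_ke^{ipX_k}\,\mathcal E_k\,\mathcal F_k.$$
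Here $\mathcal E_k$ replaces one fixed sequence of letters $k,\dots,k+m$ by another. The factor $\mathcal F_k$ is a number-conserving fermion operator on the $m$ slots between them.

The exterior powers of $\mathbb C^m$ are inequivalent irreducible representations of $U(m)$. Hence $\mathcal F_k$ is a fixed finite combination of operators $\Gamma(V_k)$, with $V_k$ unitary on these $m$ slots and equal to the identity elsewhere. By (8), also $e^{ipX_k}=e^{ipk}\Gamma(e^{ipP_k})$.

For a given pattern $\sigma$, the $(k,l)$ term of $\langle\hat A_p^\dagger\hat A_p(t)\rangle_N$ is therefore zero or a finite combination of averages $\langle\Gamma(Y)\rangle$, with
$$Y=V_l'^\dagger\,e^{-ipP_l}\,W_{\sigma'}^\dagger\,e^{ipP_k}\,V_k\,W_\sigma.$$
Here $\sigma'$ is the pattern that $\mathcal E_k$ produces from $\sigma$.

These averages are the determinants of counting statistics [20]. Diagonalize $Y$ and use $|1-\nu+\nu e^{i\phi}|^2=1-\nu(1-\nu)|e^{i\phi}-1|^2$. This gives
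$$|\langle\Gamma(Y)\rangle|=|\det(1-\nu+\nu Y)|\le\exp\!\big[-\tfrac12\nu(1-\nu)\|Y-1\|_{\rm HS}^2\big].\tag{23}$$
Removing $V_k$ and $V'_l$ changes $\|Y-1\|_{\rm HS}$ by at most $4\sqrt m$. The $(k,l)$ term is thus bounded by
$$C\exp\!\big[-c\,\|e^{ipP_k}W_\sigma-W_{\sigma'}e^{ipP_l}\|_{\rm HS}^2\big].\tag{24}$$
There are two cases.

*The observable preserves the pattern.* Then $\sigma'=\sigma$, and the squared norm in (24) is $|e^{ip}-1|^2\,r_{kl}$, with $r_{kl}=\|P_k(t)-P_l\|_{\rm HS}^2$. Any two projections obey $\|P-P'\|_{\rm HS}^2\ge|\operatorname{tr}P-\operatorname{tr}P'|$, so $r_{kl}\ge|k-l|$. The triangle inequality then gives
$$\sqrt{D_k}\le\sqrt{r_{kl}}+\sqrt{|k-l|}\le2\sqrt{r_{kl}}.$$
Hence $r_{kl}\ge\frac12|k-l|+\frac18D_k$. For $|p|\ge\delta$, the sum of (24) over $l$ is at most $C_\delta e^{-c_\delta D_k}$.

*The observable changes the pattern.* Then $\mathcal E_l^\dagger$ must undo $\mathcal E_k$. Both must alter the same set of letters, which forces $l=k$. Let
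$$B=P_kW_\sigma(1-P_k),\qquad B'=P_kW_{\sigma'}(1-P_k),$$
and let $\phi$ be the argument of $\operatorname{tr}B'^\dagger B$. Keeping only this block, the squared norm in (24) is at least
$$\|e^{ip}B-B'\|_{\rm HS}^2\ge\|B\|_{\rm HS}^2\sin^2(p+\phi)=\tfrac12D_k\sin^2(p+\phi).$$
The integral of (24) over $p$ is then at most $C(1+D_k)^{-1/2}$.

In both cases (22) yields
$$|(A,g(S)A(t))|\le C_\delta\,\mathbb E\,[1+D(t)]^{-1/2},$$
which tends to zero as $t\to\infty$. Letting $t\to\infty$ and then $\delta\to0$ in (21) proves the proposition. Together with (17), it proves part (b).

**Continuity of the transition.** The projection $\overline{\delta n_0}$ is also the projection of every finite-time average. Therefore
$$q=\inf_{\tau>0}\Big\|\frac1\tau\int_0^\tau\delta n_0(t)\,dt\Big\|_2^2.$$
Each expression under the infimum is continuous in $\lambda$ by the Lieb–Robinson bound, so $q$ is upper semicontinuous. It is nonnegative, and by (b) it vanishes at $\lambda=J\pm|U|$. This proves part (c).

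### 3.6 Absence of local conserved operators

Ref. [5] suggested that rare ordered configurations obstruct local conservation laws. We now turn that suggestion into a proof of part (d).

Let $A$ be quasi-local and conserved, and suppose first that it conserves the particle numbers. For a periodic pattern $\sigma$, let $\mu_\sigma$ be the state of Sec. 3.5 whose pattern is a uniformly random shift of $\sigma$. By Sec. 3.3.3 and the proposition, $\mu_\sigma$ is mixing for every $\lambda>0$.

Mixing extends to limits in operator norm, and $A(t)=A$. Hence $A$ has zero variance in this state. That is, $A|\eta\rangle=c_\sigma|\eta\rangle$ for some constant $c_\sigma$ and $\mu_\sigma$-almost every $\eta$. Diagonal matrix elements of quasi-local operators are uniformly continuous in $\eta$, in the product topology. Applied to $(A-c_\sigma)^\dagger(A-c_\sigma)$, this extends the identity to the whole support of $\mu_\sigma$.

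Any two finite allowed words can be placed at the origin by configurations in the support of a single $\mu_\sigma$. One only has to choose a period that contains both sequences of letters. Uniform continuity of $\langle\eta|A|\eta\rangle$ then shows that all the $c_\sigma$ are equal. The union of the supports is dense, so $A$ is a multiple of the identity.

For general $A$, take its Fourier components under the phase rotations generated by the two particle numbers. Each component $B$ is quasi-local and conserved. By the previous step, $B^\dagger B$ and $BB^\dagger$ are scalars. If $B$ changes a particle number, then $B$ or $B^\dagger$ lowers it and so annihilates the empty chain. One of the two scalars vanishes, and $B=0$. This completes the proof of the theorem. ∎

## 4. Discussion and conclusion

### 4.1 The role of quantum interference

The allowed moves are the same in both phases, so the constraints alone do not produce the glass. In fact they protect no classical memory.

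To see this, let $f(\eta)$ be a bounded measurable function that is unchanged by every move. Both $f$ and the equilibrium weight are constant on each class of configurations connected by moves in a finite region. The trace over such a class is invariant under the dynamics of that region. Letting the region grow, we find that $(f,A(t))$ is independent of $t$, for every $\lambda$. Mixing at $\lambda=J$ then forces $f$ to be constant almost everywhere.

Every classical reversible kinetics with these moves, with equilibrium measure $\mu$ and bounded positive rates, is therefore ergodic. This holds however small the tunneling rate is.

### 4.2 Limits of the result

The Hamiltonian (4) conserves the order of barriers and empty sites. Unlike the hopping envisaged in Ref. [5], it does not connect all configurations of a finite chain. It also has extensive conserved charges inherited from (7). Part (b) concerns equilibrium correlations and typical initial configurations, and does not assert thermalization from every initial state.

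A term that exchanges a barrier with an empty site would break the mapping of Sec. 3.2. The arguments of Ref. [7] suggest that the transition would then become a crossover, but we have not proved this. Our theorem establishes that the ideal quantum glass transition exists, and leaves open its stability under generic perturbations.

### 4.3 Localization without local integrals of motion

Ref. [5] closed by asking how localization is related to the existence of localized conserved operators. In our model the answer depends on the norm. In the glass, $\overline{\delta n_0}$ is conserved and nonzero, and local operators approximate it in mean square. It is thus localized on typical configurations, in the spirit of Ref. [12].

By part (d), no nontrivial conserved operator can be approximated by local ones uniformly over all configurations. Permanent memory and bounded transport caused by interference therefore do not require a single quasi-local integral of motion.
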